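# Long-wavelength charge fluctuations across the metal-nonmetal transition in a monatomic fluid: Exact bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** In recent *ab initio* simulations of expanded mercury, a $k^4$ decay of the total charge structure factor $S_{QQ}(k)$ was attributed to either metallic or neutral-atom screening, and a smaller exponent to under-screened ions. We determine the exponent rigorously for a fluid of neutral polarizable atoms with self-consistent Coulomb interactions and itinerant electrons of screening wave number $\kappa$. At every temperature and chemical potential, $S_{QQ}(k)\ge c\,k^6/(k^2+\kappa^2)^2$ for small $k$ and $\kappa$, uniformly in the system size. After averaging over a weak applied field, $S_{QQ}$ is bounded above and below by multiples of this expression plus the rigid-atom term. The exponent is therefore 4 in the metal and 2 throughout the nonmetal, although no atom is charged. For an arbitrary Born–Oppenheimer surface we also show that a finite high-frequency speed of sound excludes a residual mean ionic charge.

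**Keywords:** charge fluctuations, metal-nonmetal transition, liquids, screening, sound propagation

## 1. Introduction

The metal-nonmetal (MNM) transition changes the way electrons screen the ions [1]. In a liquid, this change occurs in a disordered and moving ionic structure, and it is hard to find an equilibrium correlation function that detects it. Expanded mercury has been the standard example since the work of Landau and Zeldovich [2].

Bryk, Bakai and Seitsonen [3] studied Hg at 1750 K by *ab initio* molecular dynamics (AIMD) with 200 atoms. Following a study of hydrogen [4], they fitted $S_{QQ}(k)\sim k^\nu$ at the smallest wave numbers. They found $\nu=4$ in the metal and at the two lowest densities, and a smaller value near 9.25 g/cm³, where the electronic gap opens. They interpreted $k^4$ at low density as the law for neutral atoms. They took the drop as evidence of under-screened ions, which would give $k^2$. A cell of this size cannot establish an asymptote, so both inferences need a theoretical test.

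Several ingredients of such a test are known. Rigid neutral pseudoatoms [5] give $k^4$, and mobile charges give the Stillinger–Lovett $k^2$ law [6]. Dielectric theory relates the $k^2$ coefficient of an insulator to its static and optical dielectric constants [7], but does not show that it is nonzero in a monatomic fluid. Two identical atoms have no dipole moment, whereas three can have one, because the quadrupole of a colliding pair polarizes a third atom. This mechanism is known from collision-induced absorption [8, 9], and we use it below.

Rigorous lower bounds on fluctuations exist for short-range Gibbs states [10, 11]. They do not cover a polarizable fluid, where both the energy and the charge are many-body functions with non-integrable $r^{-3}$ couplings. To our knowledge, it has not been proved that the induced dipoles survive collective cancellation in a dense fluid.

Here we prove that they do, without expanding in density or polarizability and without assuming decay of correlations. We obtain the order of $S_{QQ}(k)$ on both sides of the transition and in the crossover between them. These results concern a class of polarizable models. A separate inequality, which links $S_{QQ}$ to the elastic properties, applies directly to AIMD.

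Section 2 introduces the definitions and the model. Section 3 gives the bounds, their proofs and the consequences for Hg. Section 4 lists the conclusions.

## 2. Methodology

We consider $N$ classical ions of mass $m$ at positions $X=\{\mathbf R_i\}$ in a periodic cube of volume $V=L^3$. Their Born–Oppenheimer energy is $U(X)$, $\beta=1/k_{\rm B}T$, and charges are in units of $e$. Let $Q_k(X)$ be the Fourier component of the total charge at an allowed $\mathbf k\neq0$, and let $n_k=\sum_i e^{-i\mathbf k\cdot\mathbf R_i}$. The structure factors are

$$S_{QQ}(k)=\frac{\operatorname{Var}Q_k}{\langle N\rangle},\qquad S(k)=\frac{\operatorname{Var}n_k}{\langle N\rangle}.$$

We define the screened charge $\mathbf z_i$ of ion $i$, and its mean magnitude $\zeta$, by

$$\nabla_iQ_k=-ik\,\mathbf z_i\,e^{-i\mathbf k\cdot\mathbf R_i},\qquad \zeta(k)=\frac{\langle\sum_i|\mathbf z_i|\rangle}{\langle N\rangle}. \tag{2.1}$$

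A rigid point charge $Z$ has $\mathbf z_i=Z\hat{\mathbf k}$.

Our lower bounds use the classical Bogoliubov method [12]. For a complex $C^1$ vector field $v=\{\mathbf v_i(X)\}$, put $g=\sum_i(\nabla_i\cdot\mathbf v_i-\beta\,\mathbf v_i\cdot\nabla_iU)$. Integrating by parts once and twice gives

$$\langle Gg\rangle=-\Big\langle\sum_i\mathbf v_i\cdot\nabla_iG\Big\rangle,\qquad
\langle|g|^2\rangle=\sum_{a,b}\big\langle\partial_av_b\,\partial_b\bar v_a+\beta\,v_a\bar v_b\,\partial_a\partial_bU\big\rangle, \tag{2.2}$$

where $a,b$ run over all coordinates. In particular $\langle g\rangle=0$, so

$$\operatorname{Var}G\ge|\langle Gg\rangle|^2/\langle|g|^2\rangle. \tag{2.3}$$

Hard cores produce no boundary terms if $\mathbf v_i$ vanishes whenever atom $i$ is close to contact.

**The model.** The total charge has three parts.

- Each ion carries a rigid spherical cloud that neutralizes it. The form factor of this pseudoatom is $f(k)=bk^2+O(k^4)$.
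- Deformations of the clouds create a polarization $P(\mathbf x)$, with charge density $-\nabla\cdot P$.
- Itinerant electrons contribute the Thomas–Fermi charge $-\kappa^2\varphi/4\pi$, where $(-\Delta+\kappa^2)\varphi=-4\pi\nabla\cdot P$.

The nonmetal has $\kappa=0$, and then every atom is exactly neutral. Write $(u,P)=\int\bar u\cdot P\,d\mathbf x$, with norm $\|\cdot\|$. Solving for $\varphi$ gives

$$Q_k=f(k)\,n_k-iks\,\Pi,\qquad \Pi=(u,P),\qquad u=\hat{\mathbf k}e^{i\mathbf k\cdot\mathbf x},\qquad s=\frac{k^2}{k^2+\kappa^2}. \tag{2.4}$$

We have $\nabla\varphi=\Gamma P$, where $\Gamma$ is the Fourier multiplier $4\pi\mathbf q\mathbf q^{\rm T}/(q^2+\kappa^2)$, set to zero at $\mathbf q=0$. Thus $0\le\Gamma\le4\pi$. The polarization and electric field satisfy

$$P=p+\chi E,\qquad E=h-\Gamma P. \tag{2.5}$$

Here $p=\sum_ip_i$ is the polarization caused by overlap, and $\chi=\sum_i\chi_i$ is the susceptibility of the atoms. The auxiliary field is

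$$h=\hat{\mathbf k}\,(\lambda_1\cos\mathbf k\cdot\mathbf x+\lambda_2\sin\mathbf k\cdot\mathbf x),\qquad |\lambda_1|,|\lambda_2|\le1,$$

and the unperturbed fluid has $h=0$. The energy is $U=U_0+U_{\rm el}$, where

$$U_{\rm el}=\max_{\tilde P}\Big\{-(\tilde E,p)-\tfrac12(\tilde E,\chi\tilde E)-\tfrac12(\tilde P,\Gamma\tilde P)\Big\},\qquad \tilde E=h-\Gamma\tilde P. \tag{2.6}$$

The maximum is attained at the solution of (2.5). Averages are taken in the grand canonical Gibbs state of the full energy $U$.

The unit of length is the range of overlap. We make three assumptions, with bounds independent of $L$ and $\kappa$.

**(A1)** $U_0$ has a hard core of diameter $r_c>0$ and is smooth on the allowed configurations. Adding an atom changes it by a bounded amount. Its second derivative along any displacement with all $|\mathbf v_i|\le1$ is $O(N)$. Pair potentials with $r^{-6}$ tails are allowed.

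**(A2)** The real field $p_i$ and the real symmetric operator $\chi_i\ge0$ are supported in the ball $B(\mathbf R_i,1)$. They depend only on the atoms in that ball, by a common rule that is covariant under translations, rotations and inversion. They are bounded, with bounded continuous first and second derivatives, in the $L^2$ and operator norms. If the ball contains no other atom, $p_i=0$.

**(A3)** In free space with $\kappa=0$, an atom has polarizability $\alpha>0$, and a dimer of some length $d\in(r_c,1)$ has quadrupole moment $\Theta\neq0$.

Smeared induced dipoles with pairwise overlap moments, as in polarizable-ion models [13], satisfy (A2) and (A3). The polarizability may also be large and may depend on the local environment.

**Elementary relations.** For any bounded $\chi\ge0$, define the screened interaction and the field created by the unit wave $u$:

$$\Gamma_\chi=(1+\Gamma\chi)^{-1}\Gamma=\Gamma^{1/2}(1+\Gamma^{1/2}\chi\Gamma^{1/2})^{-1}\Gamma^{1/2},\qquad w=(1+\Gamma\chi)^{-1}u=u-\Gamma_\chi\chi u.$$

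Always $0\le\Gamma_\chi\le\Gamma$. The hard core makes $\epsilon=1+4\pi\sup_X\|\chi\|$ bounded uniformly in $L$, and $\Gamma_\chi\ge\Gamma/\epsilon$ for every configuration. Since $\Gamma u=4\pi su$, we have $w=\Gamma_\chi u/4\pi s$, and hence $(u,w)\ge V/\epsilon$. Therefore every configuration satisfies

$$\int|w|\ge V/\epsilon,\qquad \|w\|^2\le\epsilon^2V,\qquad \|E\|^2+\|P\|^2\le CV. \tag{2.7}$$

Here and below, $c$ and $C$ are positive constants independent of $X,L,k,\kappa$ and $\lambda_{1,2}$.

Subtracting the equations for two media $(p,\chi)$ and $(\tilde p,\tilde\chi)$ gives

$$\tilde w-w=-\Gamma_{\tilde\chi}(\tilde\chi-\chi)w,\qquad
\tilde E-E=-\Gamma_{\tilde\chi}\big[\tilde p-p+(\tilde\chi-\chi)E\big]. \tag{2.8}$$

Let a prime denote the derivative along any change of the medium, and put $\sigma=p'+\chi'E$. Then (2.5) and (2.6) give

$$\Pi'=(w,\sigma),\qquad E'=-\Gamma_\chi\sigma,\qquad w'=-\Gamma_\chi\chi'w, \tag{2.9}$$

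$$U_{\rm el}'=-(E,p')-\tfrac12(E,\chi'E),\qquad
U_{\rm el}''=(\sigma,\Gamma_\chi\sigma)-(E,p'')-\tfrac12(E,\chi''E). \tag{2.10}$$

## 3. Results and discussion

We start with a result that does not use the model. It holds in the canonical ensemble for any translation-invariant Born–Oppenheimer surface on which $e^{-\beta U}$ and $Q_k$ are continuously differentiable. As in [3], the high-frequency speed of sound is defined from the longitudinal mass current by $c_\infty^2(k)=\langle|\dot J^L|^2\rangle/(k^2\langle|J^L|^2\rangle)$. The instantaneous and relaxed mean ionic charges are

$$Z_\infty(k)=\frac1N\Big\langle\sum_i\hat{\mathbf k}\cdot\mathbf z_i\Big\rangle,\qquad Z_T(k)=\frac{\langle Q_k\bar n_k\rangle}{NS(k)}.$$

**Proposition.** *For every $N$ and every allowed $\mathbf k\ne0$,*

$$|Z_\infty|^2\le(\beta mc_\infty^2-2)\,S_{QQ}, \tag{3.1}$$

$$|Z_\infty-Z_T|^2\le\Big(\beta mc_\infty^2-2-\frac1S\Big)\big(S_{QQ}-|Z_T|^2S\big). \tag{3.2}$$

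*Proof.* Take $\mathbf v_i=\hat{\mathbf k}e^{i\mathbf k\cdot\mathbf R_i}$. The first identity in (2.2) gives $\langle n_kg\rangle=ikN$ and $\langle Q_kg\rangle=ikNZ_\infty$. With $J^L=m\sum_i(\hat{\mathbf k}\cdot\dot{\mathbf R}_i)e^{-i\mathbf k\cdot\mathbf R_i}$, we have

$$\beta\dot J^L=\bar g-ik\sum_i\big[\beta m(\hat{\mathbf k}\cdot\dot{\mathbf R}_i)^2-1\big]e^{-i\mathbf k\cdot\mathbf R_i}.$$

The brackets are independent of each other and of the positions, with mean 0 and variance 2. Since $\langle|J^L|^2\rangle=Nm/\beta$, it follows that $\langle|g|^2\rangle=Nk^2(\beta mc_\infty^2-2)$. Now (2.3) gives (3.1). The Cauchy–Schwarz inequality for $Q_k-Z_Tn_k$ and $g-ik\bar n_k/S$ gives (3.2). ∎

If $c_\infty(k)$ has a finite limit and $S_{QQ}=O(k^\nu)$ with $\nu>0$, then $Z_\infty=O(k^{\nu/2})$. The finite $c_\infty$ reported in [3] thus requires the ions to be completely screened on average, even if $\nu=2$. Charges of both signs are not excluded. The main result shows that they are not needed to produce $k^2$.

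In what follows, an overline on a structure factor denotes the uniform average over $|\lambda_1|,|\lambda_2|\le\lambda_0$. Let $N_c$ count the atoms that have a neighbour within distance 1, and put $x_c=\langle N_c\rangle/\langle N\rangle$.

**Theorem.** *Assume (A1)–(A3). For every temperature and chemical potential there are $k_0,c,C>0$ such that the following holds for all $L$, all allowed $0<k\le k_0$ and all $0\le\kappa\le k_0$.*

*(a) At $h=0$, and for all $|\lambda_1|,|\lambda_2|\le1$,*

$$S_{QQ}(k)\ge c\,\frac{k^6}{(k^2+\kappa^2)^2}. \tag{3.3}$$

*(b) For every $0<\lambda_0\le1$,*

$$c\lambda_0\le\frac{\overline{S_{QQ}}(k)}{k^6/(k^2+\kappa^2)^2+f(k)^2\,\overline S(k)}\le\frac C{\lambda_0}. \tag{3.4}$$

*(c) At $h=0$, with $C_0$ independent of the thermodynamic state,*

$$c\,\frac{k^2}{k^2+\kappa^2}\le\zeta(k)\le C_0\Big(\sqrt{x_c}\,\frac{k^2}{k^2+\kappa^2}+k^2\Big). \tag{3.5}$$

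*Proof.* Step 1 reduces (a) to showing that a positive density of atoms responds to the applied wave. Steps 2–4 find such atoms in trimers placed in cavities. Step 5 gives the upper bounds.

**Step 1: the test field.** Let $\|w\|_i^2=\int e^{-|\mathbf x-\mathbf R_i|}|w|^2d\mathbf x$, with the periodic distance, and put $a_i=\|w\|_i$ and $b_i=\|E\|_i$. The hard core gives $\sum_i\|\cdot\|_i^2\le C\|\cdot\|^2$. Also $\|w-u\|^2\le C\|\chi u\|^2\le CN$. With (2.7), this yields

$$\sum_ia_i^2\le CN,\qquad\sum_ib_i^2\le C\|E\|^2\le CV. \tag{3.6}$$

The derivatives $\nabla_ip$ and $\nabla_i\chi$ are supported in $B(\mathbf R_i,2)$. By (2.9),

$$|\nabla_i\Pi|\le Ca_i(1+b_i),\qquad\|\nabla_iw\|\le Ca_i,\qquad\|\nabla_iE\|\le C(1+b_i). \tag{3.7}$$

Choose a smooth function $0\le\eta(r)\le1$ that vanishes near $r_c$ and equals 1 for $r\ge(r_c+d)/2$. Define

$$\mathbf v_i=\tau_i\,\overline{\nabla_i\Pi},\qquad
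\tau_i=\frac{\prod_{j\ne i}\eta(|\mathbf R_i-\mathbf R_j|)}{1+a_i^2+b_i^2},\qquad
I=\Big\langle\sum_i\tau_i|\nabla_i\Pi|^2\Big\rangle.$$

By (3.7), $|\mathbf v_i|\le C$. Along the real or imaginary part of $v$, we therefore have $\|p'\|,\|p''\|\le C\sqrt V$ and $\|\chi'\|,\|\chi''\|\le C$. By (2.10) and (A1), the Hessian term in (2.2) is at most $CV$.

The vector $\mathbf v_i$ depends explicitly on the atoms within distance 2 of $\mathbf R_i$, and implicitly on all atoms through $w$ and $E$. Its numerator has degree at most two in these fields. The denominator therefore makes both kinds of derivative bounded:

$$|\nabla_j\mathbf v_i|\le C\big(\mathbf 1_{|\mathbf R_i-\mathbf R_j|\le2}+\|\nabla_jw\|_i+\|\nabla_jE\|_i\big).$$

Square this and sum first over $i$. Equations (3.6) and (3.7) give

$$\sum_{i,j}|\nabla_j\mathbf v_i|^2\le C\sum_j(1+a_j^2+b_j^2)\le CV.$$

Hence $\langle|g|^2\rangle\le CV$. This estimate uses only the operator norm of $\Gamma_\chi$, so the $r^{-3}$ tail causes no divergence.

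Next, $\langle\Pi g\rangle=-I$ and $|\langle n_kg\rangle|\le CkV$. Since $|f|\le Ck^2\le2Ck_0^2s$, equation (2.4) gives

$$|\langle Q_kg\rangle|\ge ks\,(I-Ck_0^2V).$$

We shall prove that

$$I\ge cV, \tag{3.8}$$

with a constant that does not decrease when $k_0$ is reduced. Part (a) then follows from (2.3) and $N\le CV$, on taking $k_0$ small enough.

**Step 2: the applied field enters cavities.** Fix $X$ and a centre $\mathbf y$. Remove all atoms in $B=B(\mathbf y,R)$ and call the remaining configuration $Y$. For $0<\delta<1/4$, $\delta R\ge4$ and $L\ge4R$, define an inner ball and a shell:

$$B_{\rm in}=B(\mathbf y,(1-\delta)R),\qquad\Omega=\{(1-\delta)R-2\le|\mathbf x-\mathbf y|\le R+2\}.$$

The shell has volume at most $C\delta R^3$. Call the pair $(\mathbf y,Y)$ *good* if

$$\int e^{-|\mathbf x-\mathbf y|/R}\big(|w^Y|^2+|E^Y|^2\big)d\mathbf x\le C_1R^3
\quad\text{and}\quad|w^Y(\mathbf x_0)|\ge c_1\ \text{ for some }\mathbf x_0\in B_{\rm in}. \tag{3.9}$$

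We claim that there are $\delta,c_1,C_1,\gamma>0$, independent of $R$, such that for every $X$ a fraction at least $\gamma$ of the centres is good.

Let $A(\mathbf y)$ be the mean of $|w|$ over $B_{\rm in}$. By (2.7), the average of $A$ over $\mathbf y$ is at least $1/\epsilon$, and that of $A^2$ is at most $\epsilon^2$. The Paley–Zygmund inequality gives $A\ge1/(2\epsilon)$ for a fraction at least $3\gamma:=1/(4\epsilon^4)$ of the centres. By Markov's inequality and (2.7), each of the bounds

$$\|w\|^2_{L^2(\Omega)}\le C\delta R^3/\gamma,\qquad\int e^{-|\mathbf x-\mathbf y|/R}\big(|w|^2+|E|^2\big)\le CR^3/\gamma$$

fails for a fraction at most $\gamma$. Consider a centre at which all three bounds hold.

Removing the atoms changes the medium only in $B(\mathbf y,R+2)$. Equation (2.8) then gives $\|w^Y-w\|^2+\|E^Y-E\|^2\le CR^3$, which proves the first condition in (3.9).

For the second condition, let $\chi_{\rm in}$ be the sum of the $\chi_i$ with $|\mathbf R_i-\mathbf y|<(1-\delta)R-1$. Put $\tilde\chi=\chi^Y+\chi_{\rm in}\ge0$. The operator $\chi_{\rm in}$ is supported in $B_{\rm in}$, and $\chi-\tilde\chi$ is supported in $\Omega$. Comparing both $w$ and $w^Y$ with $\tilde w$ by (2.8), we find

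$$w-w^Y=-\Gamma_{\tilde\chi}\big[\chi_{\rm in}w^Y+(\chi-\tilde\chi)w\big].$$

Consequently,

$$\frac{|B_{\rm in}|^{1/2}}{2\epsilon}\le\|w\|_{L^2(B_{\rm in})}\le C\|w^Y\|_{L^2(B_{\rm in})}+C(\delta R^3/\gamma)^{1/2}.$$

Fix $\delta$ so small that the last term is at most half the left side. The root mean square of $w^Y$ on $B_{\rm in}$ is then bounded below, which proves the claim.

**Step 3: a trimer in the cavity responds.** In free space, place a third atom on the axis of the dimer of (A3), at a large distance $r$. The dimer has no dipole by inversion symmetry. Its quadrupole field polarizes the third atom, and the reaction on the dimer is $O(r^{-7})$. The total dipole is therefore $3\alpha\Theta r^{-4}+O(r^{-5})$.

Fix $r$ so that this dipole $\mathbf M$ is nonzero, and call the trimer $\mathcal C$. For a good pair, place $\mathcal C$ with its dimer centred at $\mathbf x_0$. In every orientation, $p^{\mathcal C}$ and $\chi^{\mathcal C}$ are supported in a fixed ball $K=B(\mathbf x_0,r_1)$. For large $R$, the trimer does not overlap $Y$. By (2.5), its polarization $P^{\mathcal C}$ satisfies

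$$P^{\mathcal C}=(1+\chi^{\mathcal C}G)^{-1}(p^{\mathcal C}+\chi^{\mathcal C}E^Y),\qquad
\Pi(Y\cup\mathcal C)-\Pi(Y)=(w^Y,P^{\mathcal C}), \tag{3.10}$$

where $G=\mathbf 1_K\Gamma_{\chi^Y}\mathbf 1_K\ge0$. The inverse has norm at most $1+4\pi\|\chi^{\mathcal C}\|$.

Put $\ell=\delta R/2$. The ball $B(\mathbf x_0,\ell)$ does not meet the supports of $p^Y$ and $\chi^Y$. Any solution of $(-\Delta+\kappa^2)\psi=0$ in this ball obeys

$$\sup_{B(\mathbf x_0,\ell/2)}\big(|\psi|+\ell|\nabla\psi|\big)\le C\ell^{-3/2}\|\psi\|_{L^2(B(\mathbf x_0,\ell))}. \tag{3.11}$$

This holds uniformly in $\kappa$, by the subharmonicity of $|\psi|^2$ and $|\nabla\psi|^2$ and the Caccioppoli inequality.

Apply (3.11) to $w^Y-u$ and $E^Y-h$, using (3.9). The values $\mathbf w_0=w^Y(\mathbf x_0)$ and $\mathbf E_0=E^Y(\mathbf x_0)$ are bounded independently of $R$. On $K$, the fields differ from these values by $O(R^{-1}+k)$.

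We next replace $G$ by its free-space value at $\kappa=0$, in three stages.

- We have $\Gamma_{\chi^Y}-\Gamma=-\Gamma(\chi^Y-\chi^Y\Gamma_{\chi^Y}\chi^Y)\Gamma$, and the middle factor is supported outside $B(\mathbf x_0,\ell)$. By (3.11), this difference is $O(\ell^{-3/2})$ on $K$.
- For a source in $K$, the periodic and free-space fields differ by a solution of the homogeneous equation. By (3.11), this difference is also $O(\ell^{-3/2})$ on $K$.
- In free space, setting $\kappa=0$ changes the multiplier by at most $4\pi\kappa$ for $q\ge\sqrt\kappa$. The modes with $q<\sqrt\kappa$ carry a fraction $O(\kappa^{3/2})$ of the squared norm of a source in $K$. This change is thus $O(\kappa)$.

Inserting these estimates in (3.10) gives

$$\Pi(Y\cup\mathcal C)-\Pi(Y)=\bar{\mathbf w}_0\cdot(\mathbf M+\hat\alpha\,\mathbf E_0)+O(R^{-1}+k+\kappa), \tag{3.12}$$

where $\hat\alpha$ is the polarizability tensor of the free trimer.

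Orient $\mathbf M$ along the larger of the real and imaginary parts of $\mathbf w_0$. Then $|\bar{\mathbf w}_0\cdot\mathbf M|\ge c_1|\mathbf M|/\sqrt2$. Rotate the trimer by $\pi$ about a perpendicular axis through $\mathbf x_0$. For a collinear cluster this equals inversion, so it reverses $\mathbf M$ and preserves $\hat\alpha$.

Now fix $R$ large, and then $k_0$ small. The condition $L\ge4R$ holds because $L\ge2\pi/k_0$. By (3.12), the rotation changes $\Pi$ by at least $c_1|\mathbf M|$. At some intermediate orientation, one of the three atoms therefore satisfies

$$|\nabla_i\Pi|\ge c_1|\mathbf M|/(3\pi r_1). \tag{3.13}$$

**Step 4: such trimers have positive density.** From now on, constants may depend on the fixed radius $R$. Take a good pair and any allowed filling of $B$. By (2.8) and (3.9),

$$\|w-w^Y\|+\|E-E^Y\|\le C.$$

The same bound holds along the linear interpolation of $(p,\chi)$ between the empty and filled ball. Integrating $U'_{\rm el}$ from (2.10) and using (A1), we find that the filling changes $U$ by at most $C$. Given $Y$, the conditional Gibbs density of the allowed three-atom fillings is therefore bounded below by a positive constant.

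For atoms in $B$, the same field bounds control $a_i$ and $b_i$. By differentiating (2.9), they also control the second derivatives of $\Pi$ with respect to these atoms. Hence (3.13) persists, with half its right side, on a set of three-atom fillings of volume at least $c$. On this set $\tau_i\ge c$. For every good pair, we conclude that

$$\Big\langle\sum_{\mathbf R_i\in B}\tau_i|\nabla_i\Pi|^2\ \Big|\ Y\Big\rangle\ge c.$$

Average over $Y$ and integrate over $\mathbf y$. Step 2 gives $|B|\,I\ge c\gamma V$. This proves (3.8) and part (a).

Since $\tau_i|\nabla_i\Pi|^2\le Ca_i^2$, equations (3.6) and (3.8) also give $\langle N\rangle\ge cV$.

**Step 5: the remaining bounds.** We use the familiar device of integrating a susceptibility over its conjugate field (see, e.g., [14]). Write $\Pi=\Pi_1-i\Pi_2$ with $\Pi_1,\Pi_2$ real. By (2.6), $\partial U/\partial\lambda_a=-\Pi_a$, so

$$\frac{\partial\langle\Pi_a\rangle}{\partial\lambda_a}=\beta\operatorname{Var}\Pi_a+\Big\langle\frac{\partial\Pi_a}{\partial\lambda_a}\Big\rangle\ge\beta\operatorname{Var}\Pi_a.$$

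The omitted term is nonnegative because

$$\frac{\partial P}{\partial h}=\chi^{1/2}(1+\chi^{1/2}\Gamma\chi^{1/2})^{-1}\chi^{1/2}\ge0.$$

By (2.7), $|\Pi_a|\le CV$. Integrating over $\lambda_a$ shows that the field average of $\operatorname{Var}\Pi$ is at most $CV/\lambda_0$. With (2.4), this gives

$$\overline{S_{QQ}}\le2f^2\overline S+Ck^2s^2/\lambda_0,\qquad f^2\overline S\le2\overline{S_{QQ}}+Ck^2s^2/\lambda_0.$$

These two inequalities and (a) prove (b).

Finally, (2.1) and (2.4) give $\mathbf z_i=f\hat{\mathbf k}+s\,e^{i\mathbf k\cdot\mathbf R_i}\nabla_i\Pi$. Since $\tau_i|\nabla_i\Pi|\le C$, equation (3.8) implies $\langle\sum_i|\nabla_i\Pi|\rangle\ge cV$. Together with $|f|\le2Ck_0^2s$, this proves the lower bound in (c).

At $h=0$ we have $\|E\|^2\le C\|p\|^2\le CN_c$. Also $\nabla_ip=0$ for an atom without neighbours. Equations (2.9) and (3.6) then give $\sum_i|\nabla_i\Pi|\le C_0\sqrt{NN_c}$. Averaging and applying the Cauchy–Schwarz inequality proves the upper bound in (c). ∎

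**Consequences.** For $\kappa=0$, part (a) reads $S_{QQ}\ge ck^2$ in the unperturbed fluid. Thus $k^4$ is not the asymptote of this neutral-atom fluid at any density, and an exponent below 4 does not imply the presence of ions.

If $b\ne0$ and $\overline S(k)$ stays between positive constants, part (b) fixes the exponent of $\overline{S_{QQ}}$. It is exactly 2 for $\kappa=0$ and exactly 4 for $0<\kappa\le k_0$. As $\kappa\to0$, the order-$k^2$ behaviour extends over the whole range $\kappa\le k\le k_0$.

Part (c) gives a rigorous counterpart of the non-monotonic behaviour seen in [3]. The long-wavelength value of $\zeta$ is zero in the metal and positive throughout the nonmetal. It tends to zero again in the dilute limit $x_c\to0$. The quantities $\mathbf z_i$ are screened dynamical (Born) charges, which need not reflect any net charge on an atom [15]. Their mean square can be obtained from an existing AIMD trajectory, since

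$$\langle|\dot Q_k|^2\rangle=\frac{k^2}{\beta m}\Big\langle\sum_i|\mathbf z_i|^2\Big\rangle.$$

The standard fluctuation formula [7] reads

$$S_{QQ}(k)=\frac{k_{\rm B}T\,k^2}{4\pi ne^2}\big[\varepsilon_{\rm el}^{-1}(k)-\varepsilon^{-1}(k)\big].$$

Here $n$ is the number density, $\varepsilon_{\rm el}^{-1}$ is the mean inverse dielectric function at clamped ions, and $\varepsilon^{-1}$ is the full static one. Part (a) shows that their difference stays bounded away from zero as $k\to0$ in the nonmetal.

For Hg at 9.25 g/cm³ and 1750 K, the prefactor $k_{\rm B}T/4\pi ne^2$ equals 0.030 Å². The smallest wave number for 200 atoms is 0.33 Å⁻¹. A small $k^2$ term can thus be hidden by the rigid-atom term $b^2k^4S(k)$, which is consistent with the $k^4$ fits at low density in [3].

These results have definite limits. The Theorem assumes a linear, local atomic response and treats $\kappa$ as a parameter. It is not proved for the Kohn–Sham functional used in [3], and it does not predict the transition density. The upper bound on $S_{QQ}$ requires the field average, while (a) and (c) do not. The constants are not numerically useful, so we do not claim that induced dipoles account for the size of the observed drop in Hg.

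## 4. Conclusion

We have derived exact bounds on the long-wavelength charge fluctuations of a monatomic fluid. They lead to the following conclusions:

i. A fluid of neutral polarizable atoms satisfying (A1)–(A3) has $S_{QQ}(k)\ge ck^2$ at every temperature and chemical potential. Its asymptote is never $k^4$.

ii. With itinerant electrons and an average over a weak field, $S_{QQ}$ has the exact order $k^6/(k^2+\kappa^2)^2+f(k)^2S(k)$. At normal compressibility, the exponent is 4 in the metal and 2 in the nonmetal.

iii. The mean magnitude of the screened charge at long wavelengths vanishes in the metal and in the dilute limit, and is positive in between. This non-monotonic behaviour requires no charged atoms.

iv. For any smooth Born–Oppenheimer surface, $|Z_\infty|^2\le(\beta mc_\infty^2-2)S_{QQ}$. A finite high-frequency speed of sound and a vanishing $S_{QQ}(k\to0)$ exclude a residual mean ionic charge.
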